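# Many-Sided Cells of Voronoi Random Lattices at Finite Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Voronoi random lattices with energy $J\sum_i(n_i-6)^2$, $J>0$, in the thermodynamic limit. At every finite temperature we prove that the neighbours of an $n$-sided cell have on average $5+O(1/\sqrt{\ln n})$ sides. The Aboav–Weaire law therefore holds to leading order with $a=1$, in contrast to the limit of 4 sides found for the Poissonian lattice. We also determine the tail of the coordination number distribution and prove Lewis' law up to constant factors.

## 1 Introduction

Two empirical rules are widely used to describe planar cellular networks. Let $m(n)$ be the mean number of sides of a cell adjacent to an $n$-sided cell. The Aboav–Weaire law [2] reads $nm(n)=(6-a)n+b$, with $a$ close to 1 in many experiments. Lewis' law [3] says that the mean area $\bar A_n$ of an $n$-sided cell grows linearly in $n$. Maximum entropy arguments have been offered for both laws, and have also been criticised [4].

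Lauritsen, Moukarzel and Herrmann [1] tested the two laws on Voronoi lattices in thermal equilibrium with the energy $J\sum_i(n_i-6)^2$. Their simulations, with up to 1254 points, gave nearly linear $\bar A_n$ and slightly concave curves $nm(n)$ of slope about 5.3.

The subsequent large-$n$ theory concerns infinite temperature, where the lattice is Poissonian. There Hilhorst [5, 6] derived that the fraction of $n$-sided cells is $P_n\sim{\rm const}\,(8\pi^2)^n/(2n)!$, that $\bar A_n\sim n/4$ at unit density, and that
$$m(n)=4+3\sqrt{\pi/n}+\dots$$
Rigorous bounds $P_n=n^{-2n}e^{O(n)}$ are given in Ref. [7]. Ref. [6] raises the question of the behaviour of $m(n)$ for interacting points and discusses hard discs heuristically. For a purely topological ensemble, $m(n)\to7$ [8]. Gibbs states are known to exist for several Voronoi interactions [9], but we know of no earlier proof of large-$n$ laws for them.

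In the present paper we obtain these laws for the model of Ref. [1].

**Theorem.** *For every $K=J/T\in(0,\infty)$ there is a constant $C$ such that, in every thermodynamic limit at unit density and for all $n\ge C$,*
$$|\ln P_n+Kn^2+2n\ln n|\le Cn,\tag{1}$$
$$|m(n)-5|\le C/\sqrt{\ln n},\tag{2}$$
$$n/C\le\bar A_n\le Cn.\tag{3}$$

The heuristic reason for the value 5 is as follows. In the Poissonian lattice the $n$ neighbours face outwards, towards a much smaller number $k$ of second neighbours. At finite temperature this costs an energy of order $n^2/k$, while supplying many second neighbours costs an entropy of order $k\ln n$. The sum is always much larger than $n$. For a cost of only $O(n)$, the ring of neighbours can instead fold so that it faces itself. It then forms a triangulated polygon, whose vertices have on average four links each, besides the link to the centre.

In Sec. 2 we define the model and collect elementary estimates. Sec. 3 shows how to replace part of a lattice at small cost. The theorem is proved in Sec. 4, and Sec. 5 concludes.

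## 2 Equilibrium Random Lattices

Let $X$ be a finite set on a square torus of area $N$, regarded as a periodic set in the plane. We ignore degenerate configurations, which have measure zero. A disc is *empty* if its interior contains no point of $X$. Two points are neighbours, joined by a link, if they lie on the boundary of an empty disc.

Let $n_x$ be the coordination number of $x$. By Euler's relation its mean is 6, so we may use the energy and partition functions
$$H(X)=\sum_{x\in X}n_x^2,\qquad Z_m=\int_{\#X=m}e^{-KH(X)}dX,$$
where $dX=dx_1\cdots dx_m/m!$ on $m$-point sets. The lattice of $N$ points, seen from a randomly chosen point placed at the origin, has the law
$$\mathbb P_N(E)=\frac1{Z_N}\int_{\#X=N-1}1_E(X\cup\{0\})\,e^{-KH(X\cup\{0\})}dX.$$

Let $A$ be the area of the cell of the origin, and $M$ the sum of the coordination numbers of its neighbours. A *thermodynamic limit* $\mathbb P$ is any weak limit point of the laws of $(n_0,M,A)$ as $N\to\infty$. We put $P_n=\mathbb P(n_0=n)$, and define $nm(n)$ and $\bar A_n$ as the means of $M$ and $A$ under $\mathbb P$ given $n_0=n$.

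We write $\overline{\mathbb P}=\limsup_N\mathbb P_N$. The disc of radius $r$ about the origin is $D_r$, the area of a set $F$ is $|F|$, and its $u$-neighbourhood is $F^u$. Positive constants $c,C$ may depend on $K$ and may change from line to line.

**Crowding.** Put $b_x=\ln^+(1/{\rm dist}(x,X\setminus\{x\}))$ and $B(X)=\sum_xb_x$. By counting separately the points that have another point within distance $\epsilon<1$, we get for $F\subset X$
$$\#F\le C\epsilon^{-2}|F^1|+\frac1{\ln(1/\epsilon)}\sum_{x\in F}b_x.\tag{4}$$

For fixed $\zeta\ge1$ and any region $\Lambda$ with $|\Lambda|\ge1$, we also have
$$\int_{X\subset\Lambda}\zeta^{\#X}e^{B(X)/7}dX\le e^{C|\Lambda|}.\tag{5}$$
Indeed, label the $m$ points and let $d_i$ be the distance from $x_i$ to its predecessors. A point is the nearest neighbour of at most six others, so $B\le7\sum_i\ln^+(1/d_i)$. Moreover,
$$\int_\Lambda\max(1,d_i^{-1})\,dx_i\le|\Lambda|+\int_0^\infty\min(|\Lambda|,\pi mu^{-2})\,du\le|\Lambda|+4\sqrt{m|\Lambda|}.$$
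Summing $\zeta^m(|\Lambda|+4\sqrt{m|\Lambda|})^m/m!$ over $m$ gives Eq. (5).

**Boundaries of voids.** Let $U$ be a union of open discs of radius at least $w$, and let $\Gamma$ be the part of $\partial U$ in a square of side $r$. Then
$$|\Gamma^u|\le Cr^2u/w\qquad(u\le w\le r).\tag{6}$$
To see this, note that each point of $\Gamma$ lies on the boundary of a disc of radius $w$ contained in $U$. Sort the points into eight classes according to the direction of its centre. A segment shorter than $w$ joining two points of one class makes an angle of at least $\pi/3-\pi/8$ with the axis of that class. In a square of side $w/2$, each class therefore lies on a uniformly Lipschitz graph. Summing over such squares gives Eq. (6).

Let $\rho_x$ be the largest distance from $x$ to a point of its cell. Taking for $U$ the union of all empty discs of radius at least $w$, we can apply Eq. (6) to the points with $\rho_x\ge w$.

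**Phase space of an $n$-sided cell.** The $n$-point sets in $D_r$ that give the origin a bounded $n$-sided cell of area at most $\alpha$ have measure at most
$$r^4(C\alpha/n^3)^{n-2}.\tag{7}$$
This follows from a change of variables of the kind used in Refs. [5, 10]. Label the points cyclically, with $x_2$ the farthest from the origin. Let $\phi_i$ be the angle between $x_i$ and $x_{i+1}$, and let $\sigma_i$ be the area of the triangle spanned by the origin and side $i$. Given $x_{i-1}$ and $x_i$,
$$dx_{i+1}=8\,\frac{|x_{i+1}|}{|x_i|}\sin\phi_i\,d\sigma_i\,d\phi_i\qquad(2\le i\le n-1).$$
The ratios multiply to at most 1. Using $\sin\phi_i\le\phi_i$, $\sum\sigma_i\le\alpha$ and $\sum\phi_i\le2\pi$, we obtain the bound $(\pi r^2)^2(32\pi^2\alpha)^{n-2}/[(n-2)!\,(2n-4)!]$, and hence Eq. (7).

**Changing the number of points.** A *grid* of $k$ points in a square $\Sigma$ has one point in each of $k$ fixed rectangles that partition $\Sigma$, of equal area and of diameter $O(\sqrt{|\Sigma|/k})$. These configurations have measure $(|\Sigma|/k)^k$.

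Let $N$ be large and $N/2\le m\le2N$. A grid on the whole torus has bounded coordination numbers, so $Z_m\ge e^{-CN}$. Eq. (5) then gives $\langle e^{KH+B/7}\rangle\le e^{CN}$. Hence, with probability at least $1-e^{-N}$, the lattice is *regular*, meaning that $H+B\le C_0N$ for a constant $C_0$. The averages of $n_0$, $M$ and $A$ over the $N$ choices of origin are $6$, $H/N$ and $1$, so thermodynamic limits exist.

In a regular lattice, half of the points $x$ satisfy $\sum_{y\sim x}n_y\le C$, because these sums add up to $H$. Deleting such a point changes $H$ by $O(1)$. Integration gives $(m+1)Z_{m+1}\le CNZ_m$.

For the converse, let $U$ be the union of the empty discs of radius $w$ in a regular lattice. Eq. (4) gives $|X^1|\ge cN$, and $X^1\subset U^c\cup(\partial U)^1$. By Eq. (6), $|U^c|\ge cN$ for a large constant $w$.

For $y\in U^c$, add up the coordination numbers of the vertices of all Delaunay triangles whose circumdiscs contain $y$. These discs have radius less than $w$, so the integral of this sum over $U^c$ is at most $\pi w^2H$. The sum is thus bounded on a set of area $cN$, and inserting a point there changes $H$ by $O(1)$. This gives $(m+1)Z_{m+1}\ge cNZ_m$.

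Consequently there is a constant $\zeta\ge1$ with
$$\sum_{N/2\le m\le2N}\zeta^{-|m-N|}Z_m\le3Z_N.\tag{8}$$

## 3 Cutting and Sealing

Removing a many-sided cell can create other large coordination numbers. Its surroundings cannot be assumed typical, since we are conditioning on a very rare event. As in Ruelle's superstability estimates [11], we therefore first look for a scale on which the surroundings are under control.

Let $S$ consist of the origin and its neighbours. Let $b_x^*$ be $b_x$ computed in $X^*=X\setminus S$, and put
$$\Psi(r)=\sum_{x\in X^*\cap D_r}(n_x^2+b_x^*).$$
The lattice is *tame at $r$* if

- (T1) no empty disc of radius $r/20$ has its centre in $D_{2r}$;
- (T2) $\Psi(2r)\le r^2\ln\ln r$.

By (T1), $S\subset D_{r/10}$, the second neighbours lie in $D_{r/5}$, and $A\le r^2$. A neighbour $x$ of the origin with $|x|\ge2w$ has $\rho_x\ge w$. Eq. (6) with $w=(ur^2)^{1/3}$ therefore gives
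$$|S^u|\le Cr^2(u/r)^{2/3}\qquad(u\le r).\tag{9}$$

Tame scales exist, in the sense that for every large $r$
$$\lim_{k\to\infty}\overline{\mathbb P}(\text{not tame at any of }r,8r,\dots,8^kr)=0.\tag{10}$$
To prove this, take a regular lattice. By Eq. (4), a subset $F$ with small $|F^1|/N$ contains a small fraction of the points. The set $F$ of points about which (T2) fails at a scale $\rho$ has $|F^1|\le CN/\ln\ln\rho$, by Markov's inequality.

Now let $F$ be the set of points about which (T1) fails at each of $i$ scales with successive ratios $8^3$. For one such scale $\rho$, take a maximal $6\rho$-separated subset of $F$, with $q$ points. Then $|F^{3\rho}|\le81\pi q\rho^2$, while $F^{3\rho}\setminus F^{\rho/40}$ contains $q$ disjoint discs of radius $\rho/40$. Thus $|F^{\rho/40}|\le(1-c)|F^{3\rho}|$, and iteration gives $|F^1|\le(1-c)^iN$. Taking first $i$ and then the smallest scale large proves Eq. (10).

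We now describe the surgery. A *pattern* is a number $0<\epsilon\le1/2$ together with a finite, possibly empty, family of disjoint closed discs in $D_{1-\epsilon}$. Magnify these small discs and the unit disc by $r$. The pattern is *admissible* if the magnified small discs avoid $S$. Next shrink each disc about its own centre by an independent factor, uniform in $[1-\epsilon,1]$. The *cut* $G$ is the open region inside the large disc and outside the small ones. The points of $X'=X\setminus G$ are *kept*.

We shall replace $X\cap G$ by a *seal* $Y$ near $\partial G$ and a finite *filling* $F\subset G$ at distance at least $r^{2/3}$ from $\partial G$. Let $\tilde n_x$ denote the coordination numbers in $\tilde X=X'\cup Y\cup F$. A subset $R\subset F$ is a *rim* if all neighbours of $F\setminus R$ belong to $F$, and each point of $R$ has $O(1)$ neighbours in $F\setminus R$. For example, a grid of $k$ points has a rim of $O(\sqrt k)$ points, outside which its coordination numbers are bounded.

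**Lemma 1.** *Fix a pattern, and let $N$ be large compared with $r^2$. Suppose that $X$ is tame at $r$ and that the pattern is admissible. For at least half of the cuts, there are $q=o(r^2)$ disjoint boxes $Q_i\subset G$ with $\prod_i|Q_i|\ge e^{-o(r^2)}$ and the following property. If $Y$ has one point in each box and $F$ is a filling with rim $R$, then*
$$H(\tilde X)\le\sum_{x\in X'}n_x^2+\sum_{x\in F\setminus R}\tilde n_x^2+C(\#R)^2+o(r^2).\tag{11}$$
*The errors are uniform in $X$ as $r\to\infty$, and $C$ does not depend on the pattern.*

*Proof.* Put $L=\ln r$ and $\Phi=r^2\ln L$. Until the last paragraph, constants may depend on the pattern. We treat each boundary circle $\gamma$ separately, using polar coordinates about its centre. Let $t$ be its radius. A small circle enclosing no point receives no seal.

*Step 1: owners and breakpoints.* Let $\Omega_\theta$ be the largest empty disc that lies on the kept side of $\gamma$ and is tangent to it at $te^{i\theta}$. For the large circle, its radius is below $r/20$ by (T1). The points of $X$ on $\partial\Omega_\theta$ *own* the direction $\theta$. A direction with more than one owner is a *breakpoint*, as in the sweep-circle construction of Voronoi diagrams [12]. Between breakpoints the owner is constant.

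Let $s$ be the number of breakpoints, and $a_v$ the number owned by $v$. Joint owners are neighbours in $X$, and at most two circles through two given points are tangent to $\gamma$. Hence $a_v\le2n_v$.

At a breakpoint owned by $v$, the centre $z$ of $\Omega_\theta$ lies on the boundary of the cell of $v$ and satisfies $|z|\mp|z-v|=t$, with the upper sign for the large circle. This function of $z$ is 2-Lipschitz, and the cell has perimeter at most $2\pi\rho_v$. The mean of $a_v$ over $t$ is therefore at most $C\rho_v/r$.

All possible owners lie in $X^*\cap D_{3r/2}$ and have $\rho_v<r/20$. By Eq. (6), and Eq. (4) with $\epsilon=r^{-1/8}$, at most $C\Phi/L$ of them have $\rho_v>\sqrt r$. Hence $\sum_v\rho_v/r\le C\Phi/L$. By the Cauchy–Schwarz and Markov inequalities, three quarters of the cuts satisfy, for all circles,
$$s\le C\Phi/L,\qquad\sum_va_vn_v\le C\Phi/\sqrt L,\qquad\sum_va_vb_v^*\le C\Phi.\tag{12}$$

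*Step 2: spacing of breakpoints.* We discard the fraction $o(1)$ of cuts for which a kept point lies within $r^{-2}$ of $\gamma$. After discarding another fraction $o(1)$, we claim that
$$\text{an arc containing directions of three owners with }b_v^*\le b\text{ has angle at least }e^{-3b}r^{-20}.\tag{13}$$

The circle through $v$ tangent to $\gamma$ at $te^{i\theta}$ has signed curvature $2\,{\rm Re}\,[e^{i\theta}/(v-te^{i\theta})]$, whose $\theta$-derivative is $O(r^5)$. The curvature of $\Omega_\theta$ is the extremum of these functions and has the same Lipschitz bound.

Suppose that $v_1,v_2,v_3$ own directions within $\eta=d^3r^{-20}$ of $\theta$, where $d$ is the minimum of 1 and their mutual distances. Let $\Omega_\theta$ have centre $z$ and radius $\rho$, so that $r^{-2}/2\le\rho\le r$. The Lipschitz bounds give
$$|v_i-z|^2-\rho^2=O(r^8\eta)\qquad(i=1,2,3).$$
Each $v_i$ is thus within $O(d^3r^{-10})$ of $\partial\Omega_\theta$. An inscribed triangle has area equal to the product of its sides divided by $4\rho$, so $v_1v_2v_3$ has area at least $cd^3/r$.

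Subtracting the three equations now shows that $z$ is within $O(r^{-10})$ of the circumcentre of $v_1v_2v_3$. Hence $t=|z|\mp\rho$ lies in an interval of length $O(r^{-10})$ determined by the triple. There are at most $r^7$ triples, which proves the claim.

*Step 3: the seal.* We add points to keep coordination numbers small, an idea familiar from mesh generation [13]. Here their entropy must be controlled as well.

Put $p=\lceil L^{1/5}\rceil$ and $\ell=\lceil3\log_2r\rceil$. For each $j=0,\dots,\ell$, divide the directions into half-open arcs, closing an arc as soon as it has angle $r^{-1/2}$ or contains $2^jp$ breakpoints. Merge the remainder with the last arc. An arc of level $j$ then meets $O(1)$ arcs of levels $j\pm1$. The last three levels have $O(\sqrt r)$ arcs each.

Let $\gamma_j$ be the concentric circle at distance $10j\sqrt r$ from $\gamma$, on the side of $G$. To an arc $I$ of level $j$ and angle $|I|$ we assign a box. It consists of the points of $G$ whose direction is in the middle third of $I$ and whose distance from $\gamma_j$ is at most $r^{-3}|I|^2$. The points placed in the boxes of level $j$ form *ring $j$*.

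The number of boxes is $q\le C\sqrt r\,L+2s/p$, and the box of $I$ has area at least $cr^{-2}|I|^3$. An arc of level $j$ with $|I|<r^{-1/2}$ contains at least $2^jp$ breakpoints, and so has at least $\sqrt{2^jp}$ owners. Applying Eq. (13) to the three with the smallest $b^*_v$ gives
$$\ln(1/|I|)\le20L+C(2^jp)^{-1/2}\sum_vb_v^*,$$
where the sum runs over the owners of breakpoints in $I$. Summing over all arcs and using Eq. (12),
$$\sum_i\ln(1/|Q_i|)\le CLq+Cp^{-1/2}\sum_va_vb_v^*=o(r^2).$$

*Step 4: location of the new cells.* By (T1), an empty disc of $\tilde X$ that meets $G$ stays in $D_{2r}$, so periodic images play no role.

For $j\ge1$, every point of $\gamma_j$ is within $2\sqrt r$ of ring $j$ and at least $9\sqrt r$ from the rest of $\tilde X$. Only the cells of ring $j$ can therefore meet $\gamma_j$, and no link passes from one side of this ring to the other.

Consider an empty disc of $\tilde X$ that passes through a point of a ring $j<\ell$, or that passes through a kept point on the far side of $\gamma$ from $G$ and crosses $\gamma$. Its centre $z$ satisfies $|z|\ge r^{-2}/2$. For the large circle this holds because $z$ lies outside $\gamma_\ell$. For a small circle it holds because there is a kept point at radius at most $t-r^{-2}$.

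If two points of $\gamma_j$ make angles $\phi<\phi'\le\pi$ with $z$, their squared distances from $z$ differ by at least $c|z|r(\phi'-\phi)^2$. A radial displacement within the box of $I$ changes a squared distance by at most
$$C(|z|+r)r^{-3}|I|^2=o(|z|r|I|^2).$$
Since the boxes occupy middle thirds, this has two consequences.

(i) For $j<\ell$, the cell of a point of ring $j$ lies between the rays through the two adjacent points of that ring, because on each ray the adjacent point is closer.

(ii) An empty disc through a kept point contains no whole level-0 arc of $\gamma$, because it would then contain a point of ring 0.

*Step 5: energy.* Let $k_v$ be the number of level-0 arcs in which $v$ owns a direction. Then $k_v\le a_v+k_v'$, where $k_v'$ counts arcs without breakpoints and $\sum_vk'_v\le C\sqrt r$. Each level-0 arc has $O(p)$ owners.

Take a link of $\tilde X$ at a kept point $v$ that is not a link of $X$. Its empty disc $\Omega$ meets $G$, and so crosses the circle $\gamma$ that separates $v$ from $G$. Shrink $\Omega$ towards $v$ until it lies on the kept side and is tangent to $\gamma$. This shows that $v$ owns a direction in $\Omega\cap\gamma$. By (ii), that direction and the direction of the centre of $\Omega$ lie in the same or adjacent level-0 arcs.

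The other end of the link is either a kept point, to which the same argument applies, or a point of ring 0 or 1, to which (i) applies. It follows that $\tilde n_v\le n_v+Cpk_v$, and that each ring point has $O(p)$ kept neighbours. By (i), a point of a ring $j\le\ell-2$ has $O(1)$ neighbours in the rings.

The energy of these rings, plus the increase in energy of the kept points, is thus at most
$$Cp^2\Big[q+\sum_v(n_vk_v+k_v^2)\Big]\le Cp^2\Big[q+\Phi/\sqrt L+\sqrt{r\Phi}+r\Big]=o(r^2).$$
Here we used $a_v\le2n_v$, $n_v\le\sqrt\Phi$ and Eq. (12).

Finally, by planarity the coordination numbers of $R$ and of the last two rings of all circles add up to at most $C\#R+O(\sqrt r)$, with $C$ independent of the pattern. Their energy is at most the square of this, which proves Eq. (11). ∎

We now turn Lemma 1 into probability bounds. Put $W_n=e^{-Kn^2}n^{-2n}$.

**Lemma 2.** *For $n\ge3$, $r^2\ge Cn$, $\psi\ge0$ and $0<\alpha\le r^2$,*
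$$\overline{\mathbb P}\big(n_0=n,\ \text{tame at }r,\ \Psi(r/4)\ge\psi,\ A\le\alpha\big)\le W_n(\alpha/n)^{n-2}e^{Cr^2-c\psi},\tag{14}$$
$$\overline{\mathbb P}\big(n_0=n,\ \text{not tame at }r\big)\le W_ne^{-cr^2}.\tag{15}$$

For $\alpha=r^2$ the condition on $A$ is automatic, and $(\alpha/n)^{n-2}$ can be absorbed into $e^{Cr^2}$.

*Proof.* By averaging over cuts, it suffices, up to a factor 2, to bound for each fixed $G$ the part of the event on which the conclusion of Lemma 1 holds for $G$. Write $X=X'\cup S\cup X^\circ$ with $X^\circ=X^*\cap G$, and define
$$\Xi(X')=\int_{V\subset G}\zeta^{-|\#X'+\#V-N|}e^{-KH(X'\cup V)}dV,$$
with the total number of points restricted to $[N/2,2N]$. Eq. (8) gives $\int\Xi(X')\,dX'\le3Z_N$.

Restricting $V$ to seals and fillings gives
$$e^{-KH(X)}\le e^{o(r^2)}\,\frac{\Xi(X')}{\Theta}\,\zeta^{\,n+1+\#X^\circ}\exp\Big(-Kn^2-K\sum_{x\in X^\circ}n_x^2\Big).\tag{16}$$
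Here $\Theta=1$ for the empty filling, and $\Theta=(c|\Sigma|/k)^k$ for a grid of $k$ points in a square $\Sigma$, with $c$ independent of the pattern.

For Eq. (14), take $\epsilon=1/2$, no small discs and the empty filling. We have $-K\sum_{X^\circ}n_x^2\le B(X^\circ)/7-c\Psi(r/4)$. Now integrate Eq. (16) over $X'$, over $S$ using Eq. (7), and over $X^\circ$ using Eq. (5).

For Eq. (15), we first show that
$$\overline{\mathbb P}(n_0=n,\ \text{tame at }r\text{ but not at }r/8)\le W_ne^{-cr^2}.\tag{17}$$
If (T2) fails at $r/8$, this follows from Eq. (14) with $\psi=(r/8)^2\ln\ln(r/8)$.

If (T1) fails at $r/8$, then one of a bounded number of fixed squares of side $r/250$ in $D_{r/3}$ contains no point. Call it $\Sigma_0$, and let $\Sigma$ be the concentric square of half the side. We fill $\Sigma$ with a grid of $k=\lceil\delta r^2\rceil$ points, where $\delta=\delta(K)$ is so small that $\Theta\ge e^{\delta r^2}$.

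By Vitali's covering theorem, all but an area $\epsilon$ of $D_{1-\epsilon}\setminus r^{-1}\Sigma_0$ can be covered by finitely many disjoint closed discs contained in it, of radius at most $\epsilon^{3/2}$. Drop the discs whose magnification meets $S$. The result is an admissible pattern, one of a finite number that does not depend on $r$. By Eq. (9), $|G\setminus\Sigma_0|\le C\epsilon r^2$.

Since $X^\circ\subset G\setminus\Sigma_0$, the integral of $\zeta^{\#X^\circ}$ is at most $e^{C\epsilon r^2}$. Eqs. (16) and (7) then bound the probability by
$$W_n(Cr^2/n)^n\,e^{(C\epsilon-\delta+o(1))r^2}.$$
Taking first $\epsilon$ small and then $r^2/n$ large proves Eq. (17). Summing Eq. (17) over the scales $8r,8^2r,\dots$ and using Eq. (10) gives Eq. (15). ∎

## 4 Statistical Laws

**Coordination numbers.** Eqs. (14) and (15) with $r^2=Cn$ and $\psi=0$ give $P_n\le W_ne^{Cn}$. For the lower bound we construct a folded cell.

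Let $n$ be large and $r$ of order $\sqrt n$. Suppose that all points other than the origin and the $n$ points to be constructed lie outside $D_{r/10}$. Identify the plane with $\mathbb C$ and use the coordinate
$$\xi=\frac75+\frac r{1000\,x}.$$
The origin goes to infinity, and the outside points go to within $1/100$ of $7/5$. This map preserves circles, and sends empty discs through the origin to empty half-planes [14].

Take the arc $\xi=-i+2ie^{i\phi}$, $|\phi|\le1/10$, and its complex conjugate. Divide them into $\lfloor(n-1)/2\rfloor$ and $\lceil(n-1)/2\rceil$ equal parts. Place one point in the middle third of each part, allowing a radial displacement of at most $\delta n^{-2}$, where $\delta$ is a small constant. Place one more point, the *tip*, within $1/100$ of $8/5$. In the original coordinate these configurations have measure at least
$$(cr^2/n^3)^n\ge n^{-2n}e^{-Cn}.$$

Each arc point is extreme in its own radial direction, and the tip is extreme in the real direction. The outside points are interior to the convex hull. Hence the origin has exactly these $n$ neighbours.

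The remaining links can be read off from the Voronoi diagram in the $\xi$-plane. Let $y$ be a point of the upper arc other than its two end points. Let $T_y$ be the part of the sector with apex $-i$, bounded by the rays through the two adjacent points, that lies above the line ${\rm Im}\,\xi=-C_1n^{-2}$.

On each of the two rays the adjacent point is closer than $y$, if $\delta$ is small. At a point $z$ of the base, the distance to $y$ is at least $2-|z+i|-\delta n^{-2}$. Some point of the lower arc is within $2-|z-i|+O(n^{-2})$ of $z$, which is less if $C_1$ is large. So the cell of $y$ lies in $T_y$.

Let $y'$ be any other point, except the $O(1)$ points of either arc whose parameter $\phi$ is within $C/n$ of that of $y$. The function $|z-y'|^2-|z-y|^2$ is affine in $z$. At the two corners of $T_y$ it is positive: for an arc point with offset $\Delta\phi$ it is at least $c(\Delta\phi)^2-O(n^{-2})$, and for the other points $|z-y'|>1.2>|z-y|$. It also increases along both rays, because $y$ has the larger projection on them. It is therefore positive on $T_y$, and $y'$ is not a neighbour of $y$.

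The lower arc is treated in the same way. Thus the four end points and the tip form a rim, and the other points, including the origin, have total energy $n^2+O(n)$.

It remains to insert this cell into the lattice. Since $n_0\ge3$ and $\langle n_0\rangle=6$, we have $\mathbb P_N(n_0\le11)\ge2/3$. By Eq. (15), the lattice is tame at any given large $r$ with probability at least $3/5$, once $N$ is large. For suitable constants, each of the inequalities
$$\#(X\cap D_{r/2})\ge c_2r^2,\qquad\#(X\cap D_r)\le C_2r^2$$
fails with probability at most $1/10$. For the first, tile the torus by squares of side about $r/4$ and count the points in sparsely occupied squares. For the second, use the argument given for (T2) after Eq. (10).

Choose $r^2=3n/c_2$, and let $E$ be the event that the lattice is tame at $r$ and both inequalities hold. Then $\mathbb P_N(E)\ge2/5$.

Apply Lemma 1 with $\epsilon=1/2$ and no small discs. As filling, use the origin, its $n$ neighbours constructed above, and a grid in $[r/5,3r/10]\times[0,r/10]$. Give the grid exactly as many points as are needed to restore the total to $N$. This number lies between $n$ and $Cn$, so the grid costs a factor no smaller than $e^{-Cn}$.

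For $X\in E$ and at least half of the cuts, the completions of $X'$ inside $G$ with $n_0=n$ therefore have total weight at least $W_ne^{-Cn}e^{-KH(X)}$. Integrate this over $X$ and average over the cuts. The integration over $X\cap G$ contributes at most $e^{\pi r^2}$, so
$$e^{\pi r^2}\,\mathbb P_N(n_0=n)\ge\tfrac12W_ne^{-Cn}\,\mathbb P_N(E).$$
Hence $P_n\ge W_ne^{-Cn}$, which completes the proof of Eq. (1).

**The Aboav–Weaire law.** The neighbours of the origin form a cycle of length $n$. Let $h$ be the number of links that are chords of this cycle, and $g$ the number of links from the cycle to second neighbours. Then
$$M=3n+2h+g.$$

Among the triangles not incident to the origin, let $t_2$ and $t_3$ count those with exactly two and three vertices on the cycle. Counting their sides gives $n+2h=3t_3+t_2$. By planarity, $h\le n-3$, $t_3\le h+1$ and $t_2\le g$. It follows that $h\ge n-3-g$, and so
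$$|M-(5n-6)|\le g.\tag{18}$$

Take $r^2=\lambda n$ with $\lambda\ge C$. By Lemma 2, outside an event of $\overline{\mathbb P}$-measure at most $2W_ne^{-c\lambda n}$, a lattice with $n_0=n$ is tame at $r$ and has $\Psi(r/4)\le Cr^2$.

In such a lattice, let $F$ be the set of second neighbours. Each $x\in F$ either lies within $2\sqrt r$ of $S$, or has a link longer than $2\sqrt r$ and hence $\rho_x>\sqrt r$. Eqs. (9) and (6) give $|F^1|\le Cr^{5/3}$. Eq. (4), applied in $X^*$ with $\epsilon=r^{-1/8}$, then gives $\#F\le Cr^2/\ln r$. By the Cauchy–Schwarz inequality,
$$g\le\sum_{x\in F}n_x\le\sqrt{\#F\;\Psi(r/4)}\le\frac{C\lambda n}{\sqrt{\ln n}}.$$

We combine this with Eq. (18), pass to the thermodynamic limit and divide by $P_n\ge W_ne^{-Cn}$. For all sufficiently large $\lambda$, uniformly in $n$,
$$\mathbb P\Big(\Big|\frac Mn-5\Big|>\frac{C\lambda}{\sqrt{\ln n}}\ \Big|\ n_0=n\Big)\le e^{-c\lambda n}.\tag{19}$$
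Integration over $\lambda$ proves Eq. (2). Eq. (19) also shows that the value 5 describes all but an exponentially small fraction of the individual $n$-sided cells.

**Lewis' law.** Tameness at $r=\sqrt{\lambda n}$ implies $A\le\lambda n$. Eq. (15) and the lower bound on $P_n$ therefore give $\mathbb P(A>\lambda n\mid n_0=n)\le e^{-c\lambda n}$ for large $\lambda$. Hence $\bar A_n\le Cn$.

Now fix one such $\lambda$, and use Eq. (14) with $\psi=0$ and $\alpha=\delta n$. This gives
$$\mathbb P(A<\delta n\mid n_0=n)\le e^{-c\lambda n}+\delta^{\,n-2}e^{C\lambda n}.$$
The right-hand side is below $1/2$ for a small constant $\delta$ and all large $n$. Hence $\bar A_n\ge\delta n/2$. This proves Eq. (3) and completes the proof of the theorem. ∎

## 5 Conclusions

We have derived large-$n$ laws for the Voronoi random lattices of Ref. [1] with positive coupling, at all finite temperatures. The proof needs no assumption on uniqueness of the equilibrium state or on decay of correlations.

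The limit of $m(n)$ is exactly 5, however weak the interaction. Thus $a=1$ is the only Aboav–Weaire parameter compatible with the model at large $n$, and the Poissonian limit 4 is special to infinite temperature. The mean area is of order $n$, as Lewis' law requires.

Eqs. (1) and (3) also exclude the maximum entropy distribution obtained by constraining the mean coordination number, area and energy. Its logarithm would be a linear combination of $1$, $n$, $\bar A_n$ and $n^2$, and could not contain the term $-2n\ln n$.

These results are asymptotic and give no numerical prediction for the small $n$ reached in simulations. We have not determined the exact correction to $m(n)=5$, nor whether $\bar A_n/n$ converges, and we have not treated negative couplings.
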